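\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{alg}{Algorithm}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator*{\avg}{avg}

\title{Mixture Models, Robustness, and Weights on Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
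\maketitle

\begin{abstract}
We give short proofs of two theorems of Hopkins and Li about distributions whose moment bounds have sum of squares certificates.
\begin{itemize}
\item \textbf{Mixture models with separated means:} For a uniform mixture of $k$ such distributions on $\R^d$, with means at least $\Delta$ apart, we find the means to within $2^{O(t)}k^{O(1)}t^{t/2}/\Delta^{t-1}$, plus sampling error, in time $k^{O(1)}d^{O(t)}$. Thus separation $k^\gamma$ suffices in polynomial time for every $\gamma>0$. The same proof handles nonuniform weights.
\item \textbf{Robust estimation:} If an adversary replaces an $\e$-fraction of the samples from one such distribution, we find its mean to within $O(\sqrt t\,\e^{1-1/t})$.
\end{itemize}
Both algorithms solve one semidefinite program: put as much weight as possible on pairs of samples, while keeping the $t$-th moments of their differences certifiably bounded. A counting argument shows that for mixtures the optimum is close to the matrix of the true clustering. The analysis needs no pseudodistributions and no sum of squares proof of identifiability.
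\end{abstract}

\section{Introduction}

This paper gives elementary analyses of algorithms for two high-dimensional estimation problems.
\begin{enumerate}
\item \textbf{Learning separated mixtures:} We see samples from a mixture of $k$ distributions on $\R^d$ whose means are pairwise at least $\Delta$ apart, and must locate the means.
\item \textbf{Robust mean estimation:} We see samples from one distribution after an adversary has replaced an $\e$-fraction of them, and must locate its mean.
\end{enumerate}
Hopkins and Li \cite{HL} showed how to exploit $t$-th moments in both problems. They assume that the distributions are \emph{explicitly bounded}, meaning that the sub-Gaussian bounds on their low moments are witnessed by sums of squares (SoS). They describe a cluster by a nonconvex polynomial system, prove identifiability inside the SoS proof system, and round a pseudodistribution.

We show that a convex program describes the whole clustering directly. Sums of squares are needed only to make this program tractable and to check that the true clustering is feasible. The rest of the argument concerns ordinary real numbers.

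\subsection{Results}

\paragraph{Mixture models}
The best-known case of the main theorem of \cite{HL} is the following.

\begin{theorem}[Informal, see Theorem~\ref{thm:main}]\label{thm:intro}
Fix $\gamma>0$. The means of a uniform mixture of $k$ Gaussians $\cN(\mu_a,\Id)$ on $\R^d$ with separation $k^\gamma$ can be estimated to error $1/\poly(k)$, with high probability, using $k^{O(1)}d^{O(1/\gamma)}$ samples and time.
\end{theorem}

We prove the general form, \cite[Theorem 5.1]{HL}, which allows any explicitly bounded components and nonuniform weights, and has error $2^{O(t)}k^{O(1)}t^{t/2}/\Delta^{t-1}$. On $n$ samples our algorithm takes time $n^{O(1)}$, in place of $n^{O(t)}$.

Our statement contains two provisos that the printed one omits. First, it displays the sampling error. The proof in \cite{HL} needs this too, since it requires empirical means accurate to $\Delta^{-t}$. Second, for nonuniform weights bounded below by $\lambda$, it assumes $\Delta\ge 100\sqrt t\,\lambda^{-2/t}$. This covers separation $k^\gamma$ with weights $k^{-O(1)}$, and so includes the nonuniform case sketched in \cite[Appendix D]{HL}. Appendix~\ref{sec:provisos} shows that the theorem is false without a sampling term, and false for nonuniform weights without a hypothesis of the form $\Delta\ge\lambda^{-\Omega(1/t)}$. For uniform weights we allow every $\Delta>0$.

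\paragraph{Robust mean estimation}
The same program also yields \cite[Theorem 6.1]{HL}.

\begin{theorem}[Informal, see Theorem~\ref{thm:robust}]
The mean of an $O(t)$-explicitly bounded distribution on $\R^d$ can be estimated to error $O(\sqrt t\,\e^{1-1/t})$ from $n=d^{O(t)}/\e^2$ samples, an $\e$-fraction of them corrupted, in time $n^{O(1)}$.
\end{theorem}

\subsection{Related work}

\paragraph{Mixture models}
The separation $k^{1/4}$ of Vempala and Wang \cite{VW} was lowered to $k^\gamma$ independently by Hopkins and Li \cite{HL}, by Kothari and Steinhardt \cite{KS,KSS}, and, for spherical Gaussians, by Diakonikolas, Kane and Stewart \cite{DKS}. Liu and Li \cite{LL} later reached nearly optimal separation for Gaussians in polynomial time. Diakonikolas, Hopkins, Pensia and Tiegel \cite{DHPT} proved that every sub-Gaussian distribution is explicitly bounded after rescaling.

\paragraph{Earlier simplifications}
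The SoS argument is streamlined in the expositions \cite{Hop,RSS}. Steurer and Tiegel \cite{ST} simplified it further and obtained running time $n^{O(1)}$. All three prove identifiability within the SoS proof system and then pass to a pseudodistribution.

The work closest to ours is the \emph{difference-of-pairs filter} of Diakonikolas, Kane, Karmalkar, Pensia and Pittas \cite{DKKPP}, designed for list-decodable mean estimation. The idea of seeking a graph on the samples whose edge differences have certifiably bounded moments is theirs. They build such a graph by iterative filtering, pass to a second graph of pairs with many common neighbors, and extract a clique from it. This produces a list of candidate means with error $k^{O(1/t)}$. To reach the theorem above, one must still turn the list into a clustering and then reduce the error.

Our contribution is the observation that, for a mixture, the fractional graph of \emph{maximum weight} is already close to the true clustering, and its row averages already attain the final error (Lemmas~\ref{lem:ident} and~\ref{lem:denoise}). We have not seen this argument elsewhere. It removes the filtering, the clique extraction and the list decoding. It also removes the robust estimation step that \cite{HL} runs on each cluster.

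\paragraph{Semidefinite programs for clustering}
We follow Mixon, Villar and Ward \cite{MVW} in comparing an optimal solution with a planted one, averaging the data against it, and clustering the averages. They do this for the $k$-means relaxation, building on Gu\'edon and Vershynin \cite{GV}, and need separation of order $k$. Estimates of the mean for each sample also appear in \cite{SCV,KS,ST}. Our final clustering step is the standard density-based form of single linkage \cite{EKSX}.

\paragraph{Robust statistics}
Efficient robust mean estimation in high dimensions began with \cite{DKKLMS,LRV}. Convex programs over weights on individual samples appear in \cite{DKKLMS,CDG}. The use of H\"older's inequality in Section~\ref{sec:robust} is the usual resilience argument \cite{SCV,HL}.

\subsection{Organization}
Section~\ref{sec:tech} explains the idea and Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:program} introduces the program. Sections~\ref{sec:mix} and~\ref{sec:robust} prove the two theorems, independently of each other. Appendix~\ref{sec:conc} contains the concentration bounds. Apart from textbook inequalities, we rely only on the polynomial-time solvability of semidefinite programs.

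\section{Techniques}\label{sec:tech}

\subsection{Pairs in place of subsets}
To say that weights $w_i$ select one cluster, one bounds $\sum_i w_i\ip{X_i-\mu,u}^t$ in all directions $u$. This constraint is not convex, because the center $\mu$ is also unknown. It also has $k$ different intended solutions.

Now put a weight $W_{ij}\in[0,1]$ on each pair, and bound $\sum_{i,j}W_{ij}\ip{X_i-X_j,u}^t$ instead. No center appears, so the constraint is convex. There is one intended solution: the $0/1$ matrix $A$ that marks pairs from the same component. It is feasible because the means cancel in each of its differences.

\subsection{Identifiability by counting}
In the direction of $\mu_a-\mu_b$, a typical difference between clusters $a$ and $b$ has length about $\|\mu_a-\mu_b\|$. So a feasible $W$ can give such pairs only a fraction $(O(\sqrt t)/\|\mu_a-\mu_b\|)^t$ of the $n^2$ available weight. Thus $W$ has little weight where $A=0$. If $W$ maximizes the total weight, it has at least as much weight as $A$. Its entries are at most $1$, so it must nearly fill the places where $A=1$. Hence $W\approx A$.

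\subsection{From identifiability to means}
Row $i$ of $A$ averages the samples to the empirical mean of the cluster of $X_i$, so we average against the rows of $W$. Weight misplaced on a cluster at distance $D$ shifts such an average in proportion to $D$, but the amount of this weight decays like $D^{-t}$. This gives the rate $\Delta^{1-t}$, however spread out the means are.

\section{Preliminaries}\label{sec:prelim}

We write $\avg_i$ and $\avg_{i,j}$ for averages over $[n]$ and $[n]^2$, and $\E$ for expectation over random samples. For polynomials $p,q$ in $u=(u_1,\dots,u_d)$, the notation $p\preceq q$ means that $q-p$ is a sum of squares. This relation is transitive, is preserved by nonnegative linear combinations, and implies $p(u)\le q(u)$ for all $u\in\R^d$. A form of even degree $t$ is a sum of squares exactly when it equals $\ip{u^{\otimes t/2},Qu^{\otimes t/2}}$ for a positive semidefinite $Q$. The choice $Q=\Id$ gives $\|u\|^t$.

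\begin{definition}[\cite{HL}]
A distribution $\cD$ on $\R^d$ with mean $\mu$ is \emph{$t$-explicitly bounded} if
\[
\E_{X\sim\cD}\ip{X-\mu,u}^s\preceq s^{s/2}\|u\|^s\qquad\text{for all even $s$ with $2\le s\le t$.}
\]
\end{definition}
For $\cN(\mu,\Id)$ the left side is $(s-1)!!\,\|u\|^s$, so this distribution qualifies for every $t$.

A mixture has \emph{separation} $\Delta$ if its means satisfy $\|\mu_a-\mu_b\|\ge\Delta$ for $a\ne b$. The \emph{error} of estimates $\hat\mu_1,\dots,\hat\mu_k$ is $\max_a\|\hat\mu_a-\mu_a\|$, minimized over orderings of the estimates. A sample is \emph{$\e$-corrupted} if it arises from $n$ independent draws by changing at most $\e n$ of them arbitrarily.

\begin{fact}\label{fact:tri}
If $t$ is even and $x,y$ are linear forms in $u$, then $(x-y)^t\preceq 2^{t-1}(x^t+y^t)$.
\end{fact}
\begin{proof}
Write $2x$ and $2y$ as $(x+y)\pm(x-y)$ and expand:
\[
2^{t-1}(x^t+y^t)=\sum_{j\text{ even}}\binom tj(x+y)^{t-j}(x-y)^j .
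\]
Every term is a square, and the last is $(x-y)^t$.
\end{proof}

\section{Capturing clusters with weights on pairs}\label{sec:program}

Let $t\ge2$ be even and put $B=2\sqrt t$.

\begin{definition}
Given $X_1,\dots,X_n\in\R^d$ and $\alpha\ge0$, the program $\cP(\alpha)$ maximizes $\avg_{i,j}W_{ij}$ over $W\in[0,1]^{n\times n}$ subject to
\begin{align}
\avg_j W_{ij}&\ge\alpha\quad\text{for every }i,\tag{P1}\\
\avg_{i,j}W_{ij}\ip{X_i-X_j,u}^t&\preceq(2B)^t\|u\|^t.\tag{P2}
\end{align}
\end{definition}
Comparing coefficients turns (P2) into linear equations between $W$ and a positive semidefinite matrix of order $d^{t/2}$. So $\cP(\alpha)$ is a semidefinite program of size $\poly(n,d^t)$.

In both applications there are noise vectors $Y_1,\dots,Y_n$, unknown to the algorithm, that satisfy
\begin{equation}\label{eq:noise}
\avg_i\ip{Y_i,u}^t\preceq B^t\|u\|^t .
\end{equation}

\begin{lemma}[Concentration; proved in Appendix~\ref{sec:conc}]\label{lem:noise}
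Independent draws $Y_1,\dots,Y_n$ from a $2t$-explicitly bounded distribution with mean zero satisfy \eqref{eq:noise} with probability at least $1-d^t/n$.
\end{lemma}

\begin{lemma}[Satisfiability]\label{lem:feas}
Assume \eqref{eq:noise}. Let $A\in\{0,1\}^{n\times n}$, and suppose $X_i-X_j=Y_i-Y_j$ whenever $A_{ij}=1$. Then $A$ satisfies \textup{(P2)}.
\end{lemma}
\begin{proof}
Add the squares $\ip{Y_i-Y_j,u}^t$ for the pairs with $A_{ij}=0$, then use Fact~\ref{fact:tri}:
\[
\avg_{i,j}A_{ij}\ip{X_i-X_j,u}^t\preceq\avg_{i,j}\ip{Y_i-Y_j,u}^t\preceq2^t\avg_i\ip{Y_i,u}^t\preceq(2B)^t\|u\|^t.\qedhere
\]
\end{proof}

Apart from these two lemmas, we use (P2) and \eqref{eq:noise} only as numerical inequalities at unit vectors.

\begin{remark}[Numerical accuracy]
We write as though $\cP(\alpha)$ were solved exactly. The proofs need only a matrix $W\in[0,1]^{n\times n}$ that satisfies (P1), satisfies (P2) at unit vectors, and has objective value at least that of the planted solution. The ellipsoid method provides these three properties up to an additive $\eta$, in time polynomial in $n$, $d^t$, $\log(1/\eta)$ and the bit length of the input. Allowing $\eta\le\min(\lambda/4,\tau/\Delta)$ in Section~\ref{sec:mix}, or $\eta\le\e/2$ in Section~\ref{sec:robust}, changes only absolute constants.
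\end{remark}

\section{Mixture models: algorithm and analysis}\label{sec:mix}

\begin{theorem}[Main theorem]\label{thm:main}
There is a universal constant $C$ such that the following holds for every integer $t\ge2$. Consider a mixture of $k$ distributions on $\R^d$, each $10t$-explicitly bounded, with separation $\Delta>0$ and weights $\lambda_1,\dots,\lambda_k\ge\lambda>0$. Suppose that
\[
\text{\textup{(a)} all weights equal $\lambda=1/k$,}\qquad\text{or}\qquad\text{\textup{(b)} }\Delta\ge100\sqrt t\,\lambda^{-2/t}.
\]
Let $\delta,\xi\in(0,1]$. Given $t,k,\Delta,\lambda,\delta$ and $n\ge Cd^{4t}/(\lambda^6\delta^2\xi)$ samples, a deterministic algorithm running in time $n^{O(1)}$ outputs, with probability at least $1-\xi$, estimates of the $k$ means with error at most
\[
\frac{2^{Ct}k^Ct^{t/2}}{\Delta^{t-1}}+\delta .
\]
\end{theorem}

Choosing $\delta=\min(1,\Delta^{1-t})$ absorbs the second term into the first. For $\Delta=k^\gamma$, taking $t$ to be a large multiple of $1/\gamma$ and $\delta,\xi=1/\poly(k)$ gives Theorem~\ref{thm:intro}. For uniform weights and $\Delta$ a large multiple of $\sqrt{\log k}$, taking $t=\Theta(\log k)$ gives error $1/\poly(k)$ with $k^{O(1)}d^{O(\log k)}$ samples and time.

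\subsection{Algorithm and main analysis}

The algorithm takes an even order $t\ge2$. Recall that $B=2\sqrt t$, and set
\[
\beta=\frac{k^2(4B)^t}{\Delta^{t-1}},\qquad r=\frac{40\beta}{\lambda^2}+\delta,\qquad \tau=\frac{\lambda^2\delta}{10}.
\]

\begin{alg}[Mixture means]\label{alg:mix}\leavevmode
\begin{enumerate}
\item Find an optimal solution $W$ of $\cP(\lambda/2)$.
\item For each $i$, compute the row average $m_i=\sum_jW_{ij}X_j\big/\sum_jW_{ij}$.
\item Call $i$ and $j$ neighbors if $\|m_i-m_j\|\le2r$, allowing $i=j$. Let $H$ be the graph induced on the indices with at least $\lambda n/2$ neighbors.
\item Output one point $m_i$ from each connected component $K$ of $H$. If the number of components is not $k$, give that point multiplicity $k|K|/n$, rounded to the nearest integer.
\end{enumerate}
\end{alg}

Theorem~\ref{thm:main} follows from the next proposition by a choice of parameters.

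\begin{proposition}\label{prop:main}
Let $t\ge2$ be even and $\delta\in(0,1]$. Suppose the mixture has $2t$-explicitly bounded components, separation $\Delta>0$ and weights at least $\lambda$. With probability at least $1-226\,d^t/(\lambda^4\delta^2n)$, Algorithm~\ref{alg:mix} has error at most $3r$ if $\Delta>8r$, and error at most $8kr$ if all weights equal $\lambda=1/k$.
\end{proposition}

\subsection{Proof of main theorem}

\paragraph{Deterministic conditions}
Let $c(i)$ be the component that produced $X_i$. Define
\[
S_a=\{i:c(i)=a\},\quad Y_i=X_i-\mu_{c(i)},\quad A_{ij}=\mathbf 1[c(i)=c(j)],\quad D_{ij}=\|\mu_{c(i)}-\mu_{c(j)}\|.
\]
We need three properties of the sample.
\begin{enumerate}
\item[(D1)] (Moments) The vectors $Y_i$ satisfy \eqref{eq:noise}.
\item[(D2)] (Sizes) $\sum_a\big||S_a|-\lambda_an\big|\le\lambda n/5$.
\item[(D3)] (Means) $\big\|\frac1n\sum_{i\in S_a}Y_i\big\|\le\tau$ for every $a$.
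\end{enumerate}
Under these conditions $A$ is feasible for $\cP(\lambda/2)$: it satisfies (P1) by (D2), and (P2) by Lemma~\ref{lem:feas}.

\paragraph{Lemmas}
The first lemma is routine. The other three assume (D1)--(D3), and refer to the $W$ and $m_i$ computed by the algorithm.

\begin{lemma}[Concentration; proved in Appendix~\ref{sec:conc}]\label{lem:conc}
In the setting of Proposition~\ref{prop:main}, conditions \textup{(D1)--(D3)} hold with probability at least $1-226\,d^t/(\lambda^4\delta^2n)$.
\end{lemma}

\begin{lemma}[Identifiability]\label{lem:ident}
$\avg_{i,j}W_{ij}D_{ij}\le\beta$ and $\avg_{i,j}|W_{ij}-A_{ij}|\le2\beta/\Delta$.
\end{lemma}

\begin{lemma}[Denoising]\label{lem:denoise}
$\avg_i\|m_i-\mu_{c(i)}\|\le\lambda r/5$.
\end{lemma}

\begin{lemma}[Rounding]\label{lem:round}
Suppose $\|m_i-\mu_{c(i)}\|\le r$ for all but at most $\lambda n/5$ indices $i$. Then the output has error at most $3r$ if $\Delta>8r$, and at most $8kr$ if all weights equal $\lambda=1/k$.
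\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Assume (D1)--(D3), as Lemma~\ref{lem:conc} permits. Lemma~\ref{lem:denoise} and Markov's inequality give the hypothesis of Lemma~\ref{lem:round}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Proposition~\ref{prop:main} with $\delta/(8k)$ in place of $\delta$, and with an even order $s\le4t$ in place of $t$. Since $k\le1/\lambda$, the failure probability is at most $\xi$ when $C$ is large.

In case (a), take $s=t$ if $t$ is even. If $t$ is odd, take $s=t+1$ when $\Delta\ge1$ and $s=t-1$ otherwise. Then $\Delta^{1-s}\le\Delta^{1-t}$, so the error is at most
\[
8kr=\frac{320k^5(8\sqrt s)^s}{\Delta^{s-1}}+\delta\le\frac{2^{O(t)}k^5t^{t/2}}{\Delta^{t-1}}+\delta .
\]

In case (b), take $s=4t$. The hypothesis gives $(\sqrt t/\Delta)^{3t}\le100^{-3t}\lambda^6$, and so
\[
r-\frac{\delta}{8k}\le\frac{40\cdot16^{4t}}{\lambda^4}\Big(\frac{\sqrt t}{\Delta}\Big)^{3t}\frac{t^{t/2}}{\Delta^{t-1}}\le\frac{t^{t/2}}{\Delta^{t-1}}\le\frac{\Delta}{100}.
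\]
As $\delta\le1\le\Delta/100$, we have $\Delta>8r$. The error is therefore at most $3r\le3t^{t/2}/\Delta^{t-1}+\delta$.
\end{proof}

\subsection{Identifiability}

\begin{proof}[Proof of Lemma~\ref{lem:ident}]
Fix $a\ne b$, and let $u$ be the unit vector in the direction of $\mu_a-\mu_b$. For $(i,j)\in S_a\times S_b$,
\[
D_{ij}=\ip{X_i-X_j,u}-\ip{Y_i,u}+\ip{Y_j,u}.
\]
Take $\ell_t$ norms over $S_a\times S_b$ with weights $W_{ij}/n^2$. The first term on the right has norm at most $2B$, by (P2). Each of the others has norm at most $B$, by (D1) and $W_{ij}\le1$. The triangle inequality gives
\[
\frac1{n^2}\sum_{i\in S_a,\,j\in S_b}W_{ij}D_{ij}^t\le(4B)^t .
\]
Use $D_{ij}^t\ge\Delta^{t-1}D_{ij}$ and sum over the pairs $a\neq b$. This proves the first claim.

For the second, checking the cases $A_{ij}=0$ and $A_{ij}=1$ shows that
\[
|W_{ij}-A_{ij}|=(A_{ij}-W_{ij})+2W_{ij}(1-A_{ij}).
\]
The first term has average at most $0$, because $A$ is feasible and $W$ is optimal. The second is at most $2W_{ij}D_{ij}/\Delta$, whose average is at most $2\beta/\Delta$.
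\end{proof}

\subsection{Denoising}

\begin{proof}[Proof of Lemma~\ref{lem:denoise}]
Substituting $X_j=\mu_{c(j)}+Y_j$ into the definition of $m_i$ gives
\[
\Big(\avg_jW_{ij}\Big)(m_i-\mu_{c(i)})=\avg_jA_{ij}Y_j+\avg_j(W_{ij}-A_{ij})Y_j+\avg_jW_{ij}(\mu_{c(j)}-\mu_{c(i)}).
\]
The first term on the right has norm at most $\tau$, by (D3). For the middle term, note that
\[
zy\le\Delta|z|+y^t/\Delta^{t-1}\qquad\text{whenever }|z|\le1,
\]
as one sees by treating $|y|\le\Delta$ and $|y|>\Delta$ separately. Apply this with $z=W_{ij}-A_{ij}$ and $y=\ip{Y_j,u}$, where $u$ is a unit vector in the direction of the middle term, and use (D1). Together with (P1), this yields
\[
\frac\lambda2\,\|m_i-\mu_{c(i)}\|\le\tau+\Delta\avg_j|W_{ij}-A_{ij}|+\frac{B^t}{\Delta^{t-1}}+\avg_jW_{ij}D_{ij}.
\]
By Lemma~\ref{lem:ident}, the average of the right side over $i$ is at most $\tau+2\beta+\beta+\beta=\lambda^2r/10$.
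\end{proof}

\subsection{Rounding}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Call $i$ \emph{good} if $\|m_i-\mu_{c(i)}\|\le r$, and let $T_a$ be the set of good indices in $S_a$. By (D2), $|T_a|\ge3\lambda n/5$. Any two members of $T_a$ are neighbors, so $T_a$ is contained in a single component of $H$.

Each vertex $i$ of $H$ has more than $\lambda n/5$ neighbors, and hence has a good one. Label $i$ with the cluster of a good neighbor, choosing $i$ itself if it is good. Then $m_i$ is within $3r$ of the mean given by its label. The labels of adjacent vertices therefore have means at most $8r$ apart.

The set $I_K$ of labels in a component $K$ equals $\{a:T_a\subseteq K\}$, so these sets are nonempty and partition $[k]$. Since $K$ is connected, any two means indexed by $I_K$ are linked by at most $|I_K|-1$ steps of length at most $8r$. Thus
\begin{equation}\label{eq:comp}
\|m_i-\mu_a\|\le3r+8r(|I_K|-1)\qquad\text{for all }i\in K,\ a\in I_K .
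\end{equation}
If $H$ has $k$ components, then every $I_K$ is a singleton and the error is at most $3r$. This must happen when $\Delta>8r$, since no step can then join distinct means.

It remains to treat uniform weights with fewer than $k$ components. The sets $K$ and $\bigcup_{a\in I_K}S_a$ contain the same good indices. By (D2), $|K|$ is therefore within $2n/(5k)$ of $|I_K|\,n/k$. So the point chosen from $K$ is output exactly $|I_K|$ times, and \eqref{eq:comp} bounds the error by $8kr$.
\end{proof}

\section{Robust estimation: algorithm and analysis}\label{sec:robust}

\begin{theorem}\label{thm:robust}
Let $t\ge2$ be even, $0<\e\le1/8$ and $\xi\in(0,1]$. Let $\cD$ be a $2t$-explicitly bounded distribution on $\R^d$ with mean $\mu$. Given an $\e$-corrupted sample of size $n\ge3d^t/(\e^2\xi)$, Algorithm~\ref{alg:robust} runs in time $n^{O(1)}$ and, with probability at least $1-\xi$, outputs a point within $48\sqrt t\,\e^{1-1/t}$ of $\mu$.
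\end{theorem}

To recover \cite[Theorem 6.1]{HL}, round $t$ up to an even number and take $\xi=1/d$.

\begin{alg}[Robust mean]\label{alg:robust}
Find an optimal solution $W$ of $\cP(0)$. Output the average of the points $X_i$ with $i\in T$, where $T=\{i:\avg_jW_{ij}\ge1/2\}$.
\end{alg}

\begin{proof}[Proof of Theorem~\ref{thm:robust}]
Write the original draws as $\mu+Y_i$, and let $G$ be the set of unchanged indices. We have $\E\|\avg_iY_i\|^2\le2d/n$. By Lemma~\ref{lem:noise} and Markov's inequality, with probability at least $1-\xi$ both \eqref{eq:noise} and $\|\avg_iY_i\|\le\e$ hold. Assume that they do.

\emph{The set $T$ is large.} The indicator of $G\times G$ is feasible by Lemma~\ref{lem:feas}, so $\avg_{i,j}(1-W_{ij})\le2\e$. Hence at most $4\e n\le n/2$ indices lie outside $T$.

\emph{The set $T$ has bounded moments.} Fix a unit vector $u$. For $(i,j)\in T\times G$,
\[
\ip{X_i-\mu,u}=\ip{X_i-X_j,u}+\ip{Y_j,u}.
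\]
With weights $W_{ij}/n^2$ on $T\times G$, the right side has $\ell_t$ norm at most $2B+B$. Each $i\in T$ has $\sum_{j\in G}W_{ij}\ge(1/2-\e)n\ge n/4$. Therefore
\[
\frac1n\sum_{i\in T}\ip{X_i-\mu,u}^t\le4(3B)^t\le(6B)^t .
\]

\emph{The mean of $T$ is accurate.} We have
\[
\frac1n\sum_{i\in T}\ip{X_i-\mu,u}=\avg_i\ip{Y_i,u}-\frac1n\sum_{i\notin T\cap G}\ip{Y_i,u}+\frac1n\sum_{i\in T\setminus G}\ip{X_i-\mu,u}.
\]
The last two sums have at most $5\e n$ and $\e n$ terms respectively. By H\"older's inequality, the right side is at most
\[
\e+(5\e)^{1-1/t}B+6B\e^{1-1/t}\le12B\e^{1-1/t}.
\]
Multiply by $n/|T|\le2$ and maximize over $u$.
\end{proof}

\appendix

\section{Concentration proofs}\label{sec:conc}

\begin{proof}[Proof of Lemma~\ref{lem:noise}]
Let $Z_i=(Y_i^{\otimes t/2})(Y_i^{\otimes t/2})^\top$ and $Q=\avg_iZ_i-\E Z_1$. By independence, convexity, and the moment bound in the coordinate directions,
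\[
\E\|Q\|_F^2\le\frac{\E\|Y_1\|^{2t}}n\le\frac{d^{t-1}}n\sum_{\ell=1}^d\E\ip{Y_1,e_\ell}^{2t}\le\frac{d^t(2t)^t}n .
\]
So with probability at least $1-d^t/n$ we have $\|Q\|_F\le(2t)^{t/2}$, and then $(2t)^{t/2}\Id-Q$ is positive semidefinite. In that case
\[
\avg_i\ip{Y_i,u}^t=\E\ip{Y_1,u}^t+\ip{u^{\otimes t/2},Qu^{\otimes t/2}}\preceq\big(t^{t/2}+(2t)^{t/2}\big)\|u\|^t\preceq B^t\|u\|^t.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:conc}]
The $Y_i$ are independent draws from the mixture of the centered components. That mixture has mean zero, and it is $2t$-explicitly bounded because $\preceq$ is preserved by convex combinations. So Lemma~\ref{lem:noise} applies to (D1).

For (D2), use Cauchy--Schwarz and the variance of a binomial. For (D3), note that for each $a$ the vectors $\mathbf 1[c(i)=a]\,Y_i$ are independent with mean zero. These give
\[
\E\Big(\sum_a\Big|\frac{|S_a|}n-\lambda_a\Big|\Big)^2\le\frac kn,\qquad
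\E\sum_a\Big\|\frac1n\sum_{i\in S_a}Y_i\Big\|^2=\frac{\E\|Y_1\|^2}n\le\frac{2d}n .
\]
By Markov's inequality and $k\le1/\lambda$, the probability that some condition fails is at most
\[
\frac1n\Big(d^t+\frac{25k}{\lambda^2}+\frac{2d}{\tau^2}\Big)\le\frac{226\,d^t}{\lambda^4\delta^2n}.\qedhere
\]
\end{proof}

\section{The two provisos in the main theorem}\label{sec:provisos}

The following examples are not used in the proofs. They explain why Theorem~\ref{thm:main} differs from the printed statement of \cite[Theorem 5.1]{HL}. Both lie on a line, which may be taken to be a coordinate axis of $\R^d$.

\paragraph{Sampling error}
Let $\Delta\ge1$, and consider the uniform mixtures of $\cN(\theta,1)$ and $\cN(2\Delta,1)$ for $\theta=0$ and for $\theta=1/\sqrt n$. The two laws of $n$ samples have relative entropy at most $1/4$, so their total variation distance is below $1/2$. Every estimator therefore has error at least $1/(2\sqrt n)$, with probability at least $1/4$, on one of the two mixtures. Hence for fixed $n$ the error cannot tend to zero as $\Delta\to\infty$.

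\paragraph{Nonuniform weights}
Let $\lambda\le1/4$, $\Delta=(2\lambda)^{-1/(10t)}$ and $L\ge2\Delta$. Let $\nu$ put mass $1-2\lambda$ at $0$ and mass $2\lambda$ at $\Delta$. Its central moments of even order $s\le10t$ are at most $2\lambda\Delta^s\le1$, so $\nu$ is $10t$-explicitly bounded. Let $\nu'$ be its translate by $L$.

The distribution $(\nu+\nu')/2$ is a mixture of three $10t$-explicitly bounded components in two ways: split either $\nu$ or $\nu'$ into its two atoms. Both representations have separation $\Delta$ and weights $(\frac12-\lambda,\lambda,\frac12)$. One has two means in $[0,\Delta]$, and the other has two means in $[L,L+\Delta]$. No three estimates have error below $(L-\Delta)/2$ for both. Since $L$ is arbitrary, at this separation no error bound in terms of $t,k,\Delta,\lambda$ can hold, whatever the number of samples.

\end{document}
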